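\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\join}[1]{\llbracket #1\rrbracket}
\newcommand{\proj}[2]{#1{\downarrow}_{#2}}
\newcommand{\proofcase}[1]{\par\smallskip\noindent\fbox{\scriptsize #1}\ }
\newcommand{\finex}{\hfill$\diamond$}
\newcommand{\lnext}{\mathsf{next}}
\newcommand{\lgo}{\mathsf{go}}
\newcommand{\lend}{\mathsf{end}}
\newcommand{\lreset}{\mathsf{reset}}
\newcommand{\lcall}{\mathsf{call}}
\newcommand{\lask}{\mathsf{ask}}
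\newcommand{\lret}{\mathsf{ret}}
\newcommand{\ldone}{\mathsf{done}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\pad}{\mathrm{pad}}
\newcommand{\er}{\mathrm{er}}
\newcommand{\EXPSPACE}{\textup{\textsf{EXPSPACE}}}
\newcommand{\PSPACE}{\textup{\textsf{PSPACE}}}
\newcommand{\NP}{\textup{\textsf{NP}}}
\newcommand{\NL}{\textup{\textsf{NL}}}

\title{Primality of Deterministic Finite Automata\\ Is EXPSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of deciding whether a deterministic finite automaton
is \emph{prime}, that is, whether its language fails to be an intersection of
languages with smaller minimal automata.
Kupferman and Mosheiff placed this problem between $\NL$ and $\EXPSPACE$, and the
strongest lower bound known to us is $\NP$-hardness.
We prove that it is $\EXPSPACE$-complete, already over a two-letter alphabet.
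The proof is phrased in terms of \emph{closure under unknown information}, a condition from the
theory of choreographies, adapted to participants with bounded memory.
We build automata whose useful factors are forced to act as a prescribed family of
exponentially many such participants.
As further consequences, a decomposition may need exponentially many factors, a
shortest witness of primality may be doubly exponentially long, and
decomposability into a number of factors given in unary is $\PSPACE$-complete.
\end{abstract}

\section{Introduction}\label{sec:intro}

A specification is easier to verify or to monitor when it is a conjunction of
smaller specifications.
Kupferman and Mosheiff~\cite{KM15} formalised this for deterministic finite
automata (DFAs).
A regular language is \emph{composite} if it is the intersection of the languages
of some DFAs, each with fewer states than its own minimal DFA.
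Otherwise it is \emph{prime}.
For instance, the words over $\{a,b\}$ with at most one $a$ and at most one $b$
need five states, while each of the two constraints needs only three.
This language is therefore composite.

Kupferman and Mosheiff showed that primality is $\NL$-hard and in $\EXPSPACE$, and
left its complexity open.
Later work, reviewed in Section~\ref{sec:related}, found much better upper bounds
for several subclasses~\cite{JKM20,JMW21,Spe23} and raised the general lower bound
to $\NP$-hardness~\cite{Spe26}.
Here we close the gap by showing that the original upper bound is optimal.

A similar question arises for message-passing systems.
Barbanera, Lanese and Tuosto~\cite{BLT23} ask when a prefix-closed language of
interactions is the join of its projections on the participants.
Their answer is \emph{closure under unknown information} (CUI).
Suppose that each participant involved in an interaction confuses the current
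history with some history after which that interaction is legal.
Then CUI requires the interaction to be legal now.
The factors of a decomposition can be read as participants too: each of them
knows, of the history, only the state that it has reached.

There is one important difference.
The participants of a choreography are given, whereas \emph{every} smaller
automaton is a candidate factor.
There are exponentially many candidates, so together they have exponential memory.
To exploit this memory in a lower bound, one must control what all of them know.
We achieve this with an automaton that has a distinguished looping state $c$.
On the relevant words, a useful factor must spend all its states on copies of the
states other than $c$.
It must then follow the loop at $c$ inside those copies, and there we can
prescribe its possible behaviours exactly.

\medskip
\noindent\textbf{Contributions \& structure.}
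Section~\ref{sec:prime} fixes the notation and recalls the known upper bound.

Section~\ref{sec:cui} defines CUI for observers with bounded memory
(Definition~\ref{def:cui}) and shows that it characterises the composite
prefix-closed languages (Theorem~\ref{thm:cui}).

Section~\ref{sec:joins} considers the \emph{prunings} of a nondeterministic
automaton, namely the DFAs obtained by resolving each choice once and for all.
Deciding whether they accept a common word is $\EXPSPACE$-hard
(Corollary~\ref{cor:prunings}).

Section~\ref{sec:construction} contains the main construction.
It turns a nondeterministic automaton into a DFA that is prime exactly when the
prunings accept a common word (Theorem~\ref{thm:reduction}).

Section~\ref{sec:binary} reduces the alphabet to two letters
(Proposition~\ref{prop:binary}).

Section~\ref{sec:deciding} derives $\EXPSPACE$-completeness
(Theorem~\ref{thm:main}).
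It also gives lower bounds on the size of decompositions and witnesses
(Corollary~\ref{cor:sizes}) and treats a bounded number of factors
(Corollary~\ref{cor:bounded}).

Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:conc} lists
some remaining questions.

\section{Prime and Composite Languages}\label{sec:prime}

Alphabets and words are finite, and $\varepsilon$ is the empty word.
All DFAs are complete.
For a DFA $A$, we write $q\cdot w$ for the state reached from $q$ on the word $w$,
$A(w)$ for the state reached from the initial state, and $L(A)$ for the accepted
language.
A \emph{sink} is a state fixed by every letter.
A DFA is \emph{partially ordered} if its only simple cycles are self-loops.
The \emph{index} of a regular language is the number of states of its minimal DFA.

\begin{definition}[Primality~\cite{KM15}]\label{def:prime}
Let $L$ be a regular language.
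A \emph{factor} of $L$ is a DFA $B$ with $L\subseteq L(B)$ whose number of states
is smaller than the index of $L$.
The language $L$ is \emph{composite} if $L=L(B_1)\cap\dots\cap L(B_k)$ for some
factors $B_1,\dots,B_k$ with $k\geq 1$, and the least such $k$ is its
\emph{width}.
Otherwise $L$ is \emph{prime}.
A \emph{primality witness} is a word outside $L$ that all factors of $L$ accept.
\end{definition}

These terms apply to a DFA through its language.
There are finitely many factors up to isomorphism.
Hence a language of index at least two is prime iff it has a primality witness.

\begin{proposition}[Upper bound~\cite{KM15}]\label{prop:upper}
Deciding whether a DFA is prime is in $\EXPSPACE$.
\end{proposition}
\begin{proof}
Minimise the DFA and list its factors, of which there are at most exponentially
many.
Guess a primality witness letter by letter, storing only the current state of each
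automaton.
Savitch's theorem removes the nondeterminism.
\end{proof}

Our hard instances have the following shape.

\begin{definition}[Two-sink automaton]\label{def:twosink}
A \emph{two-sink automaton} is a minimal DFA consisting of an accepting sink
$\top$, a rejecting sink $\bot$, and $n\geq 1$ further states, all accepting,
which are called \emph{proper}.
\end{definition}

The initial state of a two-sink automaton is proper.
Its language is nonempty and prefix-closed, and has index $n+2$.

\section{Observers and Unknown Information}\label{sec:cui}

In this section $L$ is a nonempty prefix-closed language over $\Sigma$.
A \emph{violation} of $L$ is a word $w\alpha\notin L$ with $w\in L$ and
$\alpha\in\Sigma$.
Every word outside $L$ has a violation as a prefix.

An \emph{observer} is a DFA $O$ over $\Sigma$ without an acceptance condition.
It is an \emph{$n$-observer} if it has at most $n$ states.
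The state $O(w)$ plays the role that the projection of $w$ on a participant plays
in~\cite{BLT23}.

\begin{definition}[CUI for bounded memory]\label{def:cui}
An observer $O$ \emph{detects} a violation $w\alpha$ if $w'\alpha\notin L$ for
every word $w'$ with $O(w')=O(w)$.
The language $L$ is \emph{$n$-CUI} if each of its violations is detected by some
$n$-observer.
\end{definition}

Read contrapositively, this is a closure property.
If $w\in L$ and every $n$-observer $O$ confuses $w$ with a word $w_O$ such that
$w_O\alpha\in L$, then $w\alpha\in L$.

\begin{example}\label{ex:cui}
The language $\{\varepsilon,a,b,ab,ba\}$ from the Introduction is $2$-CUI.
A violation ending in $a$ is detected by the observer that remembers whether $a$
has occurred, and likewise for $b$.
The language $\{\varepsilon,a,aa\}$ over $\{a\}$ is not $2$-CUI.
Every $2$-observer confuses $aa$ with $\varepsilon$ or with $a$, so none detects
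$aaa$.
\finex
\end{example}

All our lower bounds on observers use the following consequence of determinism.

\begin{fact}[Exchange]\label{fact:exchange}
Let $O$ detect the violation $uv$, where $v\neq\varepsilon$.
If $O(u')=O(u)$, then $u'v\notin L$.
\end{fact}

An observer yields an automaton that allows whatever the observer cannot rule out.

\begin{definition}[Projection]\label{def:projection}
The \emph{projection} $\proj{L}{O}$ is the DFA with the states of $O$, all
accepting, a new rejecting sink, and the initial state of $O$.
It keeps the transition of $O$ from a state $o$ on a letter $\alpha$ if
$w\alpha\in L$ for some $w$ with $O(w)=o$.
All other transitions lead to the new sink.
\end{definition}

The next theorem and its proof are modelled on the characterisation of correct
projections in~\cite[Section~3]{BLT23}.

\begin{theorem}[Characterisation of composite languages]\label{thm:cui}
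Let $L$ have index $n+2$, where $n\geq 1$.
\begin{enumerate}
\item $L$ is composite iff it is $n$-CUI. In that case, its width is the least
number of $n$-observers that together detect all violations.
\item Every primality witness for $L$ has as a prefix a violation that no
$n$-observer detects.
\end{enumerate}
\end{theorem}
\begin{proof}
We translate in both directions.

\proofcase{From observers to factors}
Let $O$ be an $n$-observer.
The DFA $\proj{L}{O}$ has at most $n+1$ states, and it accepts every word of $L$
because $L$ is prefix-closed.
So it is a factor.
If $O$ detects $w\alpha$, then the transition from $O(w)$ on $\alpha$ is not kept.
Hence $\proj{L}{O}$ rejects every word with prefix $w\alpha$.
This proves (2).
It also shows that $k$ observers of this size that detect all violations give a
decomposition with $k$ factors.

\proofcase{From factors to observers}
Let $B$ be a factor that rejects some word.
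It has at most $n$ accepting states, and the initial state is one of them.
Obtain an $n$-observer $O$ by keeping the accepting states and redirecting all
transitions into rejecting states to the initial state.
By prefix-closure, $O(u)=B(u)$ for all $u\in L$.

Let $w\alpha$ be a violation rejected by $B$.
Suppose that $O(w')=O(w)$ and $w'\alpha\in L$.
Then $w,w'\in L$, so $B(w')=B(w)$ and $B$ rejects $w'\alpha$, a contradiction.
Thus $O$ detects every violation that $B$ rejects.
A decomposition with $k$ factors therefore gives at most $k$ such observers that
detect all violations.
\end{proof}

\section{Joins of Exponentially Many Automata}\label{sec:joins}

We call the intersection of the languages of a family of DFAs its \emph{join}.
This section shows that non-emptiness of joins is hard for two succinct
descriptions of families.
The first is convenient for encoding computations.
The second is the one that we can impose on observers.

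We start from a standard problem.
A \emph{corridor} consists of a finite set $\Theta$ of tiles, relations
$\mathit{Hor},\mathit{Ver}\subseteq\Theta^2$, sets
$\mathit{Top},\mathit{Bottom},\mathit{Left},\mathit{Right}\subseteq\Theta$, and a
number $m\geq 1$ written in unary.
A \emph{solution} is a matrix over $\Theta$ with $2^m$ columns and at least one
row.
Horizontally and vertically adjacent tiles must be related by $\mathit{Hor}$ and
$\mathit{Ver}$ respectively, and the tiles on each of the four borders must belong
to the corresponding set.
Deciding whether a corridor has a solution is $\EXPSPACE$-complete, by the usual
encoding of Turing machine configurations as rows (see~\cite{Chl86,vEB97}).

\subsection{Templates}

\begin{definition}[Template]\label{def:template}
A \emph{template} $D$ over an alphabet $\Delta$ with $m$ parameters is a DFA over
$\Delta\times\{0,1\}$ together with a map $\var\colon\Delta\to\{1,\dots,m\}$.
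For $x\in\{0,1\}^m$, the \emph{instance} $D_x$ is the DFA over $\Delta$ with the
same states, initial state and accepting states, in which the letter $a$ acts as
$(a,x_{\var(a)})$.
We put $\join{D}=\bigcup_{\phantom{x}}\!\!\!\!\!\!\phantom{\bigcup}$\hspace{-2em}%
\makebox[0pt]{}\ignorespaces
\end{definition}
\vspace{-2.2em}
\[
\join{D}\;=\;\bigcap_{x\in\{0,1\}^m}L(D_x).
\]

We identify $x\in\{0,1\}^m$ with the number $\sum_i x_i2^{i-1}$.
The \emph{address} of $x$ is the word $\langle x\rangle=(1,x_1)\cdots(m,x_m)$.
The next lemma is a deterministic variant of a known lower bound for parameterised
regular expressions~\cite{BRL13}.
Each column of a corridor becomes a participant that checks its own projection of
the input.

\begin{lemma}\label{lem:template}
From a corridor one can compute in polynomial time a template $D$ such that
$\join{D}\neq\emptyset$ iff the corridor has a solution.
Each word of $\join{D}$ is at least as long as the number of rows of some
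solution.
\end{lemma}
\begin{proof}
Let $\Delta=\Theta\uplus(\{1,\dots,m\}\times\{0,1\})$, with $\var(i,b)=i$ and
$\var(\theta)=1$ for $\theta\in\Theta$.
A \emph{block} is a word $\langle y\rangle\theta$.
We let $D_x$ accept the words that satisfy the following conditions.
\begin{enumerate}
\item The word is a nonempty sequence of blocks. The first has address $0$ and the
last has address $2^m-1$.
\item Tiles with address $0$ are in $\mathit{Left}$, and tiles with address
$2^m-1$ are in $\mathit{Right}$. The tiles of two consecutive blocks are related
by $\mathit{Hor}$, unless the earlier one has address $2^m-1$.
\item A block that directly follows a block with address $x$ has address
$(x+1)\bmod 2^m$.
\item The tiles with address $x$ form a nonempty sequence that starts in
$\mathit{Top}$ and ends in $\mathit{Bottom}$, and in which consecutive tiles are
related by $\mathit{Ver}$.
\end{enumerate}
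While reading $(i,b)$, the template is given $x_i$.
So it can compare the current address with $0$, with $2^m-1$, with $x$ and, using
one carry bit, with $(x+1)\bmod 2^m$.
It stores its position in the block, the last tile, the last tile with address
$x$, and a constant number of flags.
Hence $O(m|\Theta|^2)$ states suffice.

Conditions (1) and (3) hold for all $x$ iff the word is a sequence of blocks whose
addresses run through $0,\dots,2^m-1$ a positive number of times.
Given this, conditions (2) and (4) hold for all $x$ iff the tiles list a solution
row by row.
\end{proof}

\subsection{Prunings}

A \emph{nondeterministic automaton} (NFA) is a tuple $N=(H,\Gamma,I,\delta,F)$
with states $H$, alphabet $\Gamma$, initial states $I$, transition map
$\delta\colon H\times\Gamma\to 2^H$ and accepting states $F$.
We require throughout that $|H|\geq 2$ and that $I$ and all sets $\delta(h,a)$ are
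nonempty.

\begin{definition}[Pruning]\label{def:pruning}
A \emph{pruning} of $N$ is a DFA $\pi$ with states $H$ and accepting states $F$,
whose initial state is in $I$ and whose transitions satisfy
$\pi(h,a)\in\delta(h,a)$.
We write $\join{N}$ for the set of words accepted by all prunings of $N$.
\end{definition}

A template may consult the same parameter in many states, whereas the choices of a
pruning are independent of each other.
We therefore keep each parameter at a single choice point and visit it like a
subroutine.
The automaton forgets its state during the visit, but the input word supplies that
state again.

\begin{lemma}\label{lem:unshare}
From a template $D$ over $\Delta$ one can compute in polynomial time an NFA $N$
over some $\Gamma$ and a non-erasing morphism $e\colon\Delta^*\to\Gamma^*$ with
the following properties.
\begin{enumerate}
\item For each $x\in\{0,1\}^m$ there is a pruning $\pi_x$ such that, for all
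$u\in\Delta^*$, $\pi_x$ accepts $e(u)$ iff $D_x$ accepts $u$.
\item There are other prunings, and each of them has language $e(\Delta^*)$.
\end{enumerate}
In particular, $\join{N}=e(\join{D})$.
\end{lemma}
\begin{proof}
Let $P=\{p_1,\dots,p_t\}$ be the states of $D$.
The letters of $\Gamma$ are $\lask$, $\ldone$, and $\lcall_{p,a}$ and
$\lret_{p,a}$ for $p\in P$ and $a\in\Delta$.
Put
\[
e(a)=\lcall_{p_1,a}\ \lask\ \lret_{p_1,a}\ \cdots\
\lcall_{p_t,a}\ \lask\ \lret_{p_t,a}\ \ldone .
\]
The NFA $N$ is the disjoint union of two parts, each with one initial state.
The first part is a DFA for $e(\Delta^*)$.
It has polynomial size, since the words $e(a)$ begin with distinct letters.

The second part has the states $p$ and $\bar p$ for $p\in P$, the states
$k_1,\dots,k_m$, and the states $z_0,z_1$.
Its initial and accepting states are those of $D$.
For all $p\in P$, $a\in\Delta$, $1\leq i\leq m$ and $b\in\{0,1\}$ it has the
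transitions
\[
p\xrightarrow{\lcall_{p,a}}k_{\var(a)},\qquad
k_i\xrightarrow{\lask}z_b,\qquad
z_b\xrightarrow{\lret_{p,a}}\overline{p\cdot(a,b)},\qquad
\bar p\xrightarrow{\ldone}p .
\]
Every remaining pair of a state and a letter has a self-loop.

A pruning chooses one of the two initial states and, for each $i$, a transition
$k_i\xrightarrow{\lask}z_{x_i}$.
Those that start in the first part satisfy (2).
Let $\pi_x$ be the pruning that starts in the second part and makes the choices
$x$.
Consider its run on $e(a)$ from $p\in P$.
It stays in $p$ until it reads $\lcall_{p,a}\,\lask\,\lret_{p,a}$, which takes it
to $\bar q$ with $q=p\cdot(a,x_{\var(a)})$.
It stays in $\bar q$ until $\ldone$ takes it to $q$.
So $e(a)$ acts on $P$ in $\pi_x$ as $a$ does in $D_x$, which gives (1).
\end{proof}

Lemmas~\ref{lem:template} and~\ref{lem:unshare} yield the following.

\begin{corollary}\label{cor:prunings}
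Deciding whether $\join{N}\neq\emptyset$ for a given NFA $N$ is $\EXPSPACE$-hard.
\end{corollary}

\section{Primality by Construction}\label{sec:construction}

Fix an NFA $N=(H,\Gamma,I,\delta,F)$ with $H=\{h_1,\dots,h_\ell\}$.
Let $\Gamma'=\Gamma\uplus\{\lreset\}$, and extend $\delta$ by
$\delta(h,\lreset)=I$.
Let $T_1,\dots,T_r$ be the distinct sets of the form $\delta(h,a)$ with $h\in H$
and $a\in\Gamma'$.

\begin{definition}[The automaton $A_N$]\label{def:AN}
The DFA $A_N$ has an accepting sink $\top$, a rejecting sink $\bot$, and the
$n=\ell+r+3$ accepting proper states
\[
h_1,\dots,h_\ell,\ g_0,g_1,\dots,g_r,\ c,\ d .
\]
Its initial state is $h_1$.
The $n-1$ proper states other than $c$ are \emph{marked}.
The alphabet consists of $\Gamma'$, three new letters $\lnext,\lgo,\lend$, and a
new letter $\hat q$ for each marked state $q$.
The transitions are as follows.
\begin{description}
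\item[Spine:]
$h_1\xrightarrow{\lnext}\cdots\xrightarrow{\lnext}h_\ell\xrightarrow{\lnext}g_0
\xrightarrow{\lgo}\cdots\xrightarrow{\lgo}g_r\xrightarrow{\lgo}c
\xrightarrow{\lend}d\xrightarrow{\lend}\bot$.
\item[Loops:]
$q\cdot\hat q=q$ for marked $q$, and $c\cdot a=c$ for $a\in\Gamma'$.
\item[Jumps:]
$h\cdot a=g_i$ for $h\in H$ and $a\in\Gamma'$ with $\delta(h,a)=T_i$, and
$h\cdot\lend=d$ for $h\in H\setminus F$.
\item[Exits:]
$g_i\cdot\alpha=\bot$ for $1\leq i\leq r$ and
$\alpha\in\Gamma'\cup\{\lnext,\lend\}\cup\{\hat h\mid h\in T_i\}$, and
$c\cdot\alpha=\bot$ for $\alpha\in\{\lnext\}\cup\{\hat h\mid h\in H\}$.
\end{description}
All other transitions from proper states lead to $\top$.
\end{definition}

In the rest of this section we write $A=A_N$ and $L=L(A)$.
The letters $\hat q$ determine which states an observer can afford to confuse.
For a state $p$, let $M(p)$ be the set of marked states $q$ with
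$p\cdot\hat q\neq\top$.
These sets are listed in Table~\ref{tab:M}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
$p$ & $h\in H$ & $g_0$ & $g_i\ (i\geq 1)$ & $c$ & $d$ & $\top$\\
\hline
$M(p)$ & $\{h\}$ & $\{g_0\}$ & $\{g_i\}\cup T_i$ & $H$ & $\{d\}$ & $\emptyset$\\
\hline
\end{tabular}
\caption{The sets $M(p)$}\label{tab:M}
\end{table}

\begin{lemma}\label{lem:minimal}
$A$ is a partially ordered two-sink automaton.
\end{lemma}
\begin{proof}
Every transition is a loop, moves forward along the spine, or enters a sink.
So $A$ is partially ordered.
All states are reachable, through the spine or because $A(\lgo)=\top$.
Every state other than $\top$ can reach $\bot$, so $\top$ is equivalent to no
other state.
Consequently, equivalent states have the same set $M(p)$.
The sets of the proper states are pairwise distinct, because $|H|\geq 2$.
Finally, $\bot$ is the only rejecting state.
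Hence $A$ is minimal.
\end{proof}

For $v\in\Gamma^*$ we define
\[
u_c=\hat h_1\,\lnext\cdots\hat h_\ell\,\lnext\ \hat g_0\,\lgo\cdots\hat g_r\,\lgo
\qquad\text{and}\qquad
y_v=u_c\ \lreset\ v\ \lend\ \hat d\ \lend .
\]
The word $y_v$ is a violation of $L$.
Its run follows the whole spine and reads $\lreset\,v$ in the loop at $c$.
An $n$-observer that detects $y_v$ has no state left for $c$, and this forces it
to behave as a pruning.

\begin{lemma}[Observers yield prunings]\label{lem:obs-to-prun}
For every $n$-observer $O$ there is a pruning $\pi_O$ of $N$ that rejects every
$v\in\Gamma^*$ such that $O$ detects $y_v$.
\end{lemma}
\begin{proof}
For $h\in H$, let $u_h$ be the prefix of $u_c$ that precedes $\hat h$, and let
$o_h=O(u_h)$.
As the initial state of $\pi_O$, take an $h\in I$ with $O(u_c\,\lreset)=o_h$.
As $\pi_O(h,a)$, take an $h'\in\delta(h,a)$ with $o_h\cdot a=o_{h'}$.
Whenever no such state exists, take any element of $I$ or of $\delta(h,a)$,
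respectively.
This definition does not depend on $v$.

Suppose that $O$ detects $y_v$.
For each marked $q$, the letter $\hat q$ occurs exactly once in $y_v$.
Extending the notation above, let $u_q$ be the prefix that precedes it, and let
$o_q=O(u_q)$.
Note that $A(u_q)=q$.
For every word $u$ and every marked $q$ we have
\begin{equation}\label{eq:key}
O(u)=o_q\quad\Longrightarrow\quad q\in M(A(u)).
\end{equation}
Indeed, write $y_v=u_q\,\hat q\,y'$.
Fact~\ref{fact:exchange} gives $u\,\hat q\,y'\notin L$, so
$A(u)\cdot\hat q\neq\top$.

\proofcase{The states of $O$}
If $o_p=o_q$ for marked $p$ and $q$, then \eqref{eq:key} gives $p\in M(q)$ and
$q\in M(p)$.
By Table~\ref{tab:M}, this implies $p=q$.
Let $o_\top=O(\lgo)$.
Since $A(\lgo)=\top$ and $M(\top)=\emptyset$, \eqref{eq:key} shows that $o_\top$
differs from every $o_q$.
We have found $n$ distinct states, so $O$ has no others.

\proofcase{The run of $O$ in the loop at $c$}
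Let $z$ be a prefix of $\lreset\,v$, possibly empty.
Then $O(u_cz)\neq o_\top$.
Otherwise Fact~\ref{fact:exchange} would give a word outside $L$ that starts with
$\lgo$, and there is no such word.
So $O(u_cz)=o_q$ for a unique marked $q$.
Since $A(u_cz)=c$, \eqref{eq:key} gives $q\in H$.

Next, suppose that $o_h\cdot a=o_{h'}$ with $h,h'\in H$ and $a\in\Gamma'$.
Then $O(u_ha)=o_{h'}$ and $A(u_ha)=g_i$, where $T_i=\delta(h,a)$.
By \eqref{eq:key}, $h'\in M(g_i)\cap H=\delta(h,a)$.

For $a=\lreset$, this shows that $O(u_c\,\lreset)=o_h$ with $h\in I$.
As the states $o_h$ are distinct, this $h$ is the initial state of $\pi_O$.
For the letters of $v$, it shows in the same way that $O$ follows the transitions
of $\pi_O$.
Therefore $O(u_c\,\lreset\,v)=o_f$, where $f=\pi_O(v)$.

\proofcase{The end of the run}
Since $O(u_f)=O(u_c\,\lreset\,v)$, Fact~\ref{fact:exchange} gives
$u_f\,\lend\,\hat d\,\lend\notin L$.
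Hence $f\cdot\lend\neq\top$ in $A$, which means that $f\notin F$.
So $\pi_O$ rejects $v$.
\end{proof}

For the converse we must deal with all violations, and not only with the words
$y_v$.
This is where the exits are used.

\begin{lemma}[Prunings yield observers]\label{lem:prun-to-obs}
There are $n$-observers $O_q$, one for each proper state $q\neq h_1$, and
$n$-observers $O_\pi$, one for each pruning $\pi$ of $N$, with the following
property.
Every violation that none of them detects contains a word of $\join{N}$ as an
infix.
\end{lemma}
\begin{proof}
We define the two kinds of observers and then consider a violation.

\proofcase{The observers $O_q$}
Obtain $O_q$ from $A$ by deleting $q$ and $\bot$ and redirecting their incoming
transitions to $\top$.
If $O_q(u)$ is proper, then $O_q(u)=A(u)$.
Let $w\alpha$ be a violation such that the run of $A$ on $w$ avoids $q$.
This run visits only proper states, so $O_q(w)=A(w)$ is proper.
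Thus $O_q(w')=O_q(w)$ implies $A(w')=A(w)$, and $O_q$ detects $w\alpha$.

\proofcase{The observers $O_\pi$}
Let $\pi$ have initial state $h_\pi$, and put $\pi(h,\lreset)=h_\pi$ for all
$h\in H$.
The states of $O_\pi$ are the marked states and the sink $\top$, and its initial
state is $h_1$.
It inherits from $A$ the loops $q\cdot\hat q=q$, the spine from $h_1$ to $g_r$,
and the jumps $h\cdot\lend=d$ for $h\in H\setminus F$.
It has the new transitions
\[
g_r\xrightarrow{\lgo}h_\pi
\qquad\text{and}\qquad
h\xrightarrow{a}\pi(h,a)\quad(h\in H,\ a\in\Gamma').
\]
All its other transitions lead to $\top$.

We claim that every word $u$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] $O_\pi(u)=\top$ or $A(u)=\bot$.
\item[(b)] $O_\pi(u)=A(u)$.
\item[(c)] $O_\pi(u)\in T_i$ and $A(u)=g_i$, for some $i\geq 1$.
\item[(d)] $O_\pi(u)\in H$ and $A(u)=c$.
\end{enumerate}
The empty word satisfies (b), and (a) is preserved by every letter.
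So let $u$ satisfy (b), (c) or (d), and let $\alpha$ be a letter with
$O_\pi(u\alpha)\neq\top$.

In case (b), an inherited transition leads to (b), the transition
$g_r\xrightarrow{\lgo}h_\pi$ leads to (d), and a transition
$h\xrightarrow{a}\pi(h,a)$ leads to (c).
In cases (c) and (d), let $h=O_\pi(u)$; then
$\alpha\in\Gamma'\cup\{\hat h,\lnext,\lend\}$.
In case (c), each of these letters is an exit of $g_i$, so we reach (a).
In case (d), the letters of $\Gamma'$ preserve (d), the letters $\hat h$ and
$\lnext$ are exits of $c$, and $\lend$ takes both automata to $d$.
This proves the claim.
In particular,
\begin{equation}\label{eq:sound}
O_\pi(u)=d\quad\Longrightarrow\quad A(u)\in\{d,\bot\}
\quad\Longrightarrow\quad u\,\lend\notin L .
\end{equation}

\proofcase{Undetected violations}
Let $w\alpha$ be a violation that none of these observers detects.
By the first part, the run of $A$ on $w$ visits every proper state.
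It takes no jump, since every jump skips $g_0$ and the run never moves backwards.
Hence $\alpha=\lend$ and
\[
w\ \in\ \hat h_1^{\,*}\,\lnext\cdots\hat h_\ell^{\,*}\,\lnext\
\hat g_0^{\,*}\,\lgo\cdots\hat g_r^{\,*}\,\lgo\ z\ \lend\ \hat d^{\,*}
\]
for some word $z$ over $\Gamma'$.
Let $v$ be the longest suffix of $z$ that does not contain $\lreset$.
For every pruning $\pi$, the run of $O_\pi$ on $w$ is in state $h_\pi$ just before
$v$, and in state $\pi(v)$ just after it.
If $\pi$ rejected $v$, we would have $O_\pi(w)=d$, and $O_\pi$ would detect
$w\alpha$ by \eqref{eq:sound}.
So all prunings accept $v$.
\end{proof}

\begin{theorem}[Joins reduce to primality]\label{thm:reduction}
$A_N$ is prime iff $\join{N}\neq\emptyset$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:minimal} and Theorem~\ref{thm:cui}, $A_N$ is composite iff $L$
is $n$-CUI.
If $v\in\join{N}$, then no $n$-observer detects $y_v$, by
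Lemma~\ref{lem:obs-to-prun}.
If $\join{N}=\emptyset$, then every violation is detected, by
Lemma~\ref{lem:prun-to-obs}.
\end{proof}

\section{Two-Letter Alphabets}\label{sec:binary}

The alphabet of $A_N$ grows with $N$.
Encoding letters by words needs care, because a factor has to save only one state,
and it might save one of the intermediate states of the encoding.
We prevent this with an idle letter whose code visits all intermediate states.

Let $A$ be any two-sink automaton with $n$ proper states over
$\Sigma=\{a_0,\dots,a_{s-2}\}$, and let $L=L(A)$.
Add an \emph{idle} letter $a_{s-1}$, which acts as the identity in every automaton
over $\Sigma$.
We use three morphisms:
\begin{itemize}
\item $\kappa$ encodes $a_j$ as $0^j1$, for $0\leq j<s$;
\item $\er$ erases the idle letter and fixes the other letters;
\item $\pad$ maps each $a\in\Sigma$ to $a_{s-1}a$.
\end{itemize}

\begin{definition}[Binary encoding]\label{def:binary}
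The DFA $A'$ over $\{0,1\}$ has the accepting sink $\top$, the rejecting sink
$\bot$, and an accepting state $(q,j)$ for each proper state $q$ of $A$ and each
$0\leq j<s$.
Put $[q]=(q,0)$ for proper $q$, $[\top]=\top$ and $[\bot]=\bot$.
The initial state is $[A(\varepsilon)]$, and
\[
(q,j)\cdot 1=[q\cdot a_j],\qquad
(q,j)\cdot 0=
\begin{cases}(q,j+1)&\text{if }j<s-1,\\ \top&\text{if }j=s-1.\end{cases}
\]
\end{definition}

Let $L'=L(A')$.
By induction, $A'(\kappa(y))=[A(\er(y))]$ for every word $y$.
A violation of $L'$ ends in $1$ and does not contain $0^s$, so it has the form
$\kappa(y)$.
It follows that the violations of $L'$ are exactly the words $\kappa(y)$ such that
$\er(y)$ is a violation of $L$ and the last letter of $y$ is not idle.

\begin{lemma}\label{lem:binmin}
$A'$ is a two-sink automaton with $sn$ proper states.
\end{lemma}
\begin{proof}
All states are reachable.
For $u\in\Sigma^*$, the word $0^{s-1-j}1\,\kappa(u)$ takes $(q,j)$ to
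$[q\cdot u]$.
It takes $\top$ and every $(q',j')$ with $j'>j$ to $\top$.
Since $A$ is minimal, we can choose $u$ with $q\cdot u=\bot$, which separates
$(q,j)$ from all these states.
For $q'\neq q$, choosing a word $u$ that separates $q$ from $q'$ in $A$ separates
$(q,j)$ from $(q',j)$.
Finally, $\bot$ is the only rejecting state.
\end{proof}

\begin{lemma}[Transfer of observers]\label{lem:transfer}
The following hold.
\begin{enumerate}
\item For every $n$-observer $O$ over $\Sigma$ there is an $sn$-observer $O'$ over
$\{0,1\}$ that detects a violation $\kappa(y)$ of $L'$ whenever $O$ detects
$\er(y)$.
\item For every $sn$-observer $O'$ over $\{0,1\}$ there is an $n$-observer $O$
over $\Sigma$ that detects a violation $y$ of $L$ whenever $O'$ detects
$\kappa(\pad(y))$.
\end{enumerate}
\end{lemma}
\begin{proof}
We treat the two directions in turn.

\proofcase{(1)}
Fix a word $u_\top$ with $A(u_\top)=\top$, and let $o_\top=O(u_\top)$.
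The observer $O'$ has a sink $\top$ and the states $(o,j)$, for the states
$o\neq o_\top$ of $O$ and $0\leq j<s$.
Its initial state and transitions are given by the formulas of
Definition~\ref{def:binary}, with $[o_\top]=\top$ and $[o]=(o,0)$ otherwise.
It has at most $s(n-1)+1\leq sn$ states.

Let $\kappa(za_j)=\kappa(z)0^j1$ be a violation such that $O$ detects
$\er(z)a_j$.
By Fact~\ref{fact:exchange}, the run of $O$ on $\er(z)$ avoids $o_\top$.
So $O'(\kappa(z)0^j)=(O(\er(z)),j)$.
Every word that takes $O'$ to this state has the form $\kappa(z')0^j$ with
$O(\er(z'))=O(\er(z))$.
For such a word, $\er(z')a_j\notin L$, and therefore $\kappa(z')0^j1\notin L'$.
So $O'$ detects the violation.

\proofcase{(2)}
Let $Y$ be the set of violations $y$ of $L$ such that $O'$ detects
$\kappa(\pad(y))$.
We may assume that $Y\neq\emptyset$.
Let $U$ be the set of proper prefixes of words in $Y$, including $\varepsilon$.
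The state $A(u)$ is proper for all $u\in U$.
For $0\leq j<s$ put
\[
\varphi_j(u)=\kappa(\pad(u))\,0^j
\qquad\text{and}\qquad
S_j=\{O'(\varphi_j(u))\mid u\in U\}.
\]
For $u\in U$, the word $\varphi_j(u)\,0^{s-1-j}1$ is a prefix of a violation
detected by $O'$.
By Fact~\ref{fact:exchange}, every binary word $z$ therefore satisfies
\begin{equation}\label{eq:phase}
O'(z)\in S_j\quad\Longrightarrow\quad A'(z\,0^{s-1-j})\neq\top .
\end{equation}
If $j<j'$ and $u\in U$, then $A'(\varphi_{j'}(u))=(A(u),j')$, and $s-1-j$ further
zeros lead to $\top$.
Thus \eqref{eq:phase} shows that the sets $S_j$ are pairwise disjoint.
It also shows that none of them contains $O'(0^s)$.
Hence $\sum_j|S_j|\leq sn-1$, and we can fix $j$ with $|S_j|\leq n-1$.

Let $O$ have the states $S_j$, one new sink, and the initial state $O'(0^j)$.
A letter $a$ takes $o\in S_j$ to the state
$o\cdot 0^{s-1-j}1\,\kappa(a)\,0^j$ of $O'$ if that state is in $S_j$, and to the
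sink otherwise.
Then $O(u)=O'(\varphi_j(u))$ whenever $O(u)$ is not the sink.
Since $U$ is prefix-closed, $O(u)$ is not the sink for $u\in U$.

Let $w\alpha\in Y$ and $O(w')=O(w)$.
Then $O'(\varphi_j(w'))=O'(\varphi_j(w))$.
Fact~\ref{fact:exchange} gives $\kappa(\pad(w'\alpha))\notin L'$, that is,
$w'\alpha\notin L$.
So $O$ detects $w\alpha$.
\end{proof}

\begin{proposition}\label{prop:binary}
$A'$ is composite iff $A$ is composite, and in that case they have the same width.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:transfer} turns a set of $n$-observers that detect all violations
of $L$ into at most as many $sn$-observers that detect all violations of $L'$, and
conversely.
Now apply Lemma~\ref{lem:binmin} and Theorem~\ref{thm:cui}.
\end{proof}

\section{Deciding Primality}\label{sec:deciding}

We can now combine the constructions.
We write $A'_N$ for the binary encoding of $A_N$.

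\begin{theorem}[Complexity of primality]\label{thm:main}
Deciding whether a DFA is prime is $\EXPSPACE$-complete under polynomial-time
reductions.
Hardness holds for minimal DFAs of prefix-closed languages, under either one of
the following restrictions:
\begin{enumerate}
\item the alphabet is $\{0,1\}$;
\item the DFA is partially ordered, and the alphabet is part of the input.
\end{enumerate}
\end{theorem}
\begin{proof}
Membership is Proposition~\ref{prop:upper}.
Both $A_N$ and $A'_N$ can be computed from $N$ in polynomial time.
They have the required form by Lemmas~\ref{lem:minimal} and~\ref{lem:binmin}.
By Theorem~\ref{thm:reduction} and Proposition~\ref{prop:binary}, each of them is
prime iff $\join{N}\neq\emptyset$.
Hardness follows from Corollary~\ref{cor:prunings}.
\end{proof}

\begin{remark}
Complementation preserves the index, so primality with respect to unions is
$\EXPSPACE$-complete too.
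Since our automata are minimal, the theorem also holds if factors are compared
with the given DFA instead of the minimal one.
\finex
\end{remark}

A binary language of index $t$ has $2^{O(t\log t)}$ factors.
This bounds its width when it is composite.
When it is prime, the product construction gives a primality witness of length at
most $2^{2^{O(t\log t)}}$.
In neither bound can an exponential be removed.

\begin{corollary}[Size of decompositions and witnesses]\label{cor:sizes}
For every $m\geq 1$ there are two DFAs over $\{0,1\}$, with a number of states
polynomial in $m$, such that
\begin{enumerate}
\item the first is composite and has width at least $2^m$;
\item the second is prime, and all its primality witnesses have length at least
$2^{2^m}$.
\end{enumerate}
\end{corollary}
\begin{proof}
In both cases we choose a template $D$, take $N$ and $e$ from
Lemma~\ref{lem:unshare}, and consider $A'_N$.

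\proofcase{(1)}
Let $D_x$ accept exactly the addresses $\langle x'\rangle$ with $x'\neq x$.
This needs $O(m)$ states.
We have $\join{D}=\emptyset$, so $A_N$ is composite.
By Lemma~\ref{lem:unshare}, each pruning of $N$ rejects at most one of the $2^m$
words $e(\langle x\rangle)$.
By Lemma~\ref{lem:obs-to-prun}, each $n$-observer detects at most one of the
violations $y_{e(\langle x\rangle)}$.
Theorem~\ref{thm:cui} and Proposition~\ref{prop:binary} give the bound.

\proofcase{(2)}
Let $D$ be the template of Lemma~\ref{lem:template} for the following corridor.
A tile is a pair $(b,\gamma)$ of a bit and a carry.
Its right neighbour must have carry $b\wedge\gamma$, and the tile below it must
have bit $b\oplus\gamma$.
The left column has carry $1$, the top row has bits $0$, the bottom row has bits
$1$, and the right column is unconstrained.
The rows are the successive values of a counter with $2^m$ bits.
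So solutions exist, and each has at least $2^{2^m}$ rows.
Hence $A'_N$ is prime, and all words of $\join{N}$ have length at least $2^{2^m}$.

By Theorem~\ref{thm:cui}, a primality witness for $A'_N$ starts with a violation
$\kappa(y)$ that no $sn$-observer detects.
By Lemma~\ref{lem:transfer}(1), no $n$-observer detects $\er(y)$.
By Lemma~\ref{lem:prun-to-obs}, $\er(y)$ contains a word of $\join{N}$.
Since $|\kappa(y)|\geq|\er(y)|$, the bound follows.
\end{proof}

Finally, we consider decompositions with few factors.

\begin{corollary}[Bounded decompositions]\label{cor:bounded}
Given a DFA and a number $k$ in unary, deciding whether the DFA is composite with
width at most $k$ is $\PSPACE$-complete, already over $\{0,1\}$.
\end{corollary}
\begin{proof}
For membership, guess at most $k$ factors.
Whether their intersection contains a word outside the language can be checked in
polynomial space.

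For hardness we use the $\PSPACE$-complete problem of deciding whether given DFAs
$B_1,\dots,B_t$, with $t\geq 2$, have an empty intersection~\cite{Koz77}.
Their disjoint union $N$ has exactly $t$ prunings, and
$\join{N}=\bigcap_iL(B_i)$.
If this set is nonempty, then $A'_N$ is prime.
If it is empty, then $A'_N$ is composite with width at most $k=n-1+t$, by
Lemma~\ref{lem:prun-to-obs}, Theorem~\ref{thm:cui} and
Proposition~\ref{prop:binary}.
\end{proof}

\section{Related Work}\label{sec:related}

Primality, width and primality witnesses are due to Kupferman and
Mosheiff~\cite{KM15}.
So is the idea of comparing a language with the intersection of all its factors,
which they call its roof.
The subclasses studied since then are far easier than the general case.
Jecker, Kupferman and Mazzocchi~\cite{JKM20} decide primality of unary DFAs in
logarithmic space, so two letters are needed in Theorem~\ref{thm:main}.
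Jecker, Mazzocchi and Wolf~\cite{JMW21} show that compositeness is in $\NP$ for
permutation DFAs and in $\NL$ for commutative permutation DFAs.
They also study a bounded number of factors, for which they prove
$\NP$-completeness on commutative permutation DFAs and give a general $\PSPACE$
upper bound.
Only the lower bound in Corollary~\ref{cor:bounded} is new.

The closest work is Spenner's.
He characterises the prime finite languages and shows that recognising them is
$\NL$-complete~\cite{Spe23}, and he proves that the general problem is
$\NP$-hard~\cite{Spe26}.
Two ingredients of our construction already appear in his work.
One is the use of safety automata whose states lie along a line.
The other is the construction of factors by omitting a state and redirecting
transitions.
What we add is the correspondence between factors and the prunings of an arbitrary
NFA (Lemmas~\ref{lem:obs-to-prun} and~\ref{lem:prun-to-obs}), together with the
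hardness of their join and the binary encoding.

Closure under unknown information was introduced by Barbanera, Lanese and
Tuosto~\cite{BLT23}, who do not consider the number of states of components.
From them we take the one-step form of the condition and the pattern of
Theorem~\ref{thm:cui}.
Their closure operator, projection followed by join, corresponds to the roof once
participants are replaced by observers.
Recent work on deciding synchronous realisability~\cite{DLU25,LS26} concerns a
given set of participants, each of which sees its own interactions.
It does not address the choice of components that primality involves.

Several auxiliary ideas are classical.
Barcel\'o, Reutter and Libkin~\cite{BRL13} prove that it is $\EXPSPACE$-complete
to decide whether all instances of a parameterised regular expression share a
word.
Lemma~\ref{lem:template} is a version of that phenomenon, and we claim no novelty
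for it.
Prunings occur in the study of determinisability by pruning~\cite{AKL10}.
The state counts in Lemmas~\ref{lem:obs-to-prun} and~\ref{lem:transfer} are
fooling-set arguments in the sense of Birget~\cite{Bir92}.
Letting one state of a smaller machine stand for several states of a larger one
goes back to the minimisation of incompletely specified machines~\cite{PU59}.

\section{Concluding Remarks}\label{sec:conc}

We have shown that primality of DFAs is $\EXPSPACE$-complete over two letters.
The proof treats the factors of a language as participants with partial knowledge
of the history.
Removing a single state is enough to create exponentially many such participants.
Their confusions can be arranged so that an undetected violation encodes a
computation in exponential space.

\medskip
\noindent\textbf{Future work.}
The two restrictions in Theorem~\ref{thm:main} are proved separately, because the
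binary encoding introduces cycles.
We do not know the complexity for partially ordered DFAs over a fixed alphabet.

Our reduction relies on the fact that a run cannot return to a state that it has
skipped.
It therefore says nothing about strongly connected DFAs, and in particular about
permutation DFAs.

Finally, the factors that we construct are only slightly smaller than the given
automaton.
For applications one would prefer much smaller factors.
This suggests studying $k$-CUI for values of $k$ far below the index.

\end{document}
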